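\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand*{\QEDA}{\hfill\ensuremath{\blacksquare}\medskip}
\newcommand{\proof}{\noindent\textbf{\textit{Proof:}} }
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bP}{\bar\Phi}

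\begin{document}

\title{Existence, stability and noise-induced breakdown of flocks in a second-order swarming model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the kinetic equation for self-propelled particles subject to pair forces and noise, with no alignment rule. Simulations going back to 1999 indicate that such a swarm travels as a flock for weak noise and stops abruptly at a critical noise. We prove this in one and two dimensions for strong quadratic attraction with a small Lipschitz perturbation. In this regime, and in every dimension, all solutions converge to a flock or to a state of rest, and an explicit function of one variable determines these states and their stability. The rest state is always stable, so the transition is discontinuous. Stable flocks also exist in dimension three, but there are no flocks in dimension four or higher. In dimensions one and two we further construct flocks for all small noises and Morse repulsion of any strength, provided the attraction is strong enough.
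\end{abstract}

\section{Introduction}

Animal groups keep a common direction of travel although each individual moves erratically. Many models explain this by a rule that aligns neighbouring velocities \cite{Vicsek,CS}. Coherent motion also appears without such a rule, when particles with a preferred speed interact only through their positions \cite{MZ,LRC,DCBC}. How much noise this second mechanism can withstand is far less well understood.

The model considered here is
\begin{equation}\label{micro}
\dd x_i=v_i\,\dd t,\qquad
\dd v_i=b(v_i)\,\dd t-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j)\,\dd t+\sqrt{2\sigma}\,\dd B_i ,
\end{equation}
where $x_i,v_i\in\rr^d$, the $B_i$ are independent Brownian motions, and
\[
b(v)=(1-|v|^2)v=-\nabla\Phi(v),\qquad \Phi(v)=\tfrac14(|v|^2-1)^2,
\]
combines self-propulsion and friction. We work with its mean-field description (see \cite{BCC} for limits of this type),
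\begin{equation}\label{kinetic}
\partial_tf+v\cdot\nabla_xf+\dv_v\big[(b(v)-\nabla W*\rho_f)f\big]=\sigma\Delta_vf,\qquad \rho_f=\int f\,\dd v .
\end{equation}

\begin{definition}\label{def-flock}
Consider a solution of \eqref{kinetic} of the form $f_*(x-tm,v)$, where $f_*$ is a probability density with finite third moments. It is a flock if $m\neq0$ and a rest state if $m=0$.
\end{definition}

For the potential $W=\omega^2|x|^2/2$ and $d=1$, Mikhailov and Zanette \cite{MZ} found, by simulation and an approximate theory, that flocks coexist with a rest state and break down abruptly as $\sigma$ grows. Erdmann, Ebeling and Mikhailov \cite{EEM} observed the same in the plane for $\omega=10$. By formal averaging for $\omega\gg1$ they predicted the shape of the flock at weak noise, but they reported that they could not treat the transition analytically. Three-dimensional simulations are reviewed in \cite{Review}, and \eqref{kinetic} is solved numerically in \cite{CKR}.

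The closest rigorous results concern finitely many particles without noise. Carrillo, Huang and Martin \cite{CHM} derived the nonlinear stability of planar flocks from the linear stability of a first-order system. The quadratic potential is degenerate for their theorem. For it, Popovici \cite{Pop} proved stability of planar flocks with rate $t^{-1/2}$, and rotating states are treated in \cite{KMP}. With noise, phase transitions and multiple equilibria are known for models containing an alignment term \cite{BCCD,DFL,BFOZ}, where spatially homogeneous equilibria can be written down. Lu\c{c}on and Poquet \cite{LP} use normal hyperbolicity for non-reversible mean-field equations in which a fast contraction keeps the law close to a Gaussian. Equation \eqref{kinetic} has no fast contraction, and neither explicit equilibria nor a free energy are known for it. To our knowledge, even the existence of one flock with $\sigma>0$ had not been proved.

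We take from \cite{CHM} the following idea. One measures velocities from the instantaneous mean velocity and keeps only the states consistent with that mean. Flocks then form a manifold of equilibria, and the symmetric structure of a first-order system rules out Jordan blocks and oscillating modes. The new point is to find this first-order system when there is noise. In the mean-velocity frame, averaging over the oscillations around the centre of mass turns \eqref{kinetic} into a gradient flow for the mean velocity and the centred distribution together. The inertial force of the frame becomes exactly the Lagrange multiplier of the consistency constraint.

Our main result is that, for large finite $\omega$, this gradient flow determines the behaviour of \eqref{kinetic} as $t\to\infty$, for data of any size. This establishes the transition seen in \cite{MZ,EEM} in the strong-attraction regime. It also shows that flocks survive the noise exactly in dimensions $d\le3$.

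Section 2 contains the statements. In Section 3 we prove estimates uniform in $\omega$, justify the averaging and study the linearization. The main theorem is proved in Section 4. Section 5 analyses the critical noise and the critical dimension, and Section 6 treats strong repulsion.

\section{Main Result}

\begin{assumption}[H1]
The potential is $W(x)=\frac{\omega^2}2|x|^2+U(x)$, where $\omega\ge1$ and $U$ is radial and Lipschitz.
\end{assumption}

For example, $U$ may be a Morse potential, which can make $W$ repulsive at short range.

\begin{definition}
Let $X(t)=\int xf$ and $m(t)=\int vf$. We set
\[
q=\omega(x-X(t)),\qquad u=v-m(t),\qquad z=(q,u)\in\rr^{2d},
\]
and denote by $g(t,z)$ the probability density of $z$.
\end{definition}

Let $\X=L^2(\rr^{2d};e^{|z|^2}\dd z)$. We write $\norm\cdot$ for the norms of $\X$ and of $\rr^d\times\X$. The consistent states are
\[
\Y=\Big\{(m,g)\in\rr^d\times\X:\int g=1,\ \int zg=0\Big\},\qquad \Y_+=\Y\cap\{g\ge0\}.
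\]
The tangent space of $\Y$ is $\Y_0$, and $B_R=\{y\in\Y:\norm y\le R\}$. The group $O(d)$ acts isometrically on $\Y$ by transforming $m$, $q$ and $u$ together.

\begin{Lemma}\label{lem-frame}
With $\T=u\cdot\nabla_q-q\cdot\nabla_u$, equation \eqref{kinetic} becomes
\begin{equation}\label{frame}
\begin{gathered}
\partial_tg+\omega\T g+\dv_u\big[(b(m+u)-F+K[g])g\big]=\sigma\Delta_ug,\qquad \dot m=F,\\
F=F(m,g)=\int b(m+u)g,\qquad K[g](q)=-\int\nabla U\Big(\frac{q-q'}\omega\Big)g(z')\,\dd z' .
\end{gathered}
\end{equation}
This system commutes with $O(d)$ and preserves $\Y$, also for signed $g$.
\end{Lemma}

\proof Since $\nabla W$ is odd, the pair forces sum to zero. Hence $\dot X=m$ and $\dot m=F$, and \eqref{frame} follows from the chain rule. If $\int g=1$, then $\frac{\dd}{\dd t}\int qg=\omega\int ug$ and $\frac{\dd}{\dd t}\int ug=-\omega\int qg$, so these moments stay zero. \QEDA

A \emph{steady state} is a time-independent solution of \eqref{frame} in $\Y_+$. By Lemma \ref{lem-linear}(c) below, the steady states are exactly the flocks and rest states of Definition \ref{def-flock}, up to translation.

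The flow of $\T$ is $R_\theta z=(q\cos\theta+u\sin\theta,u_\theta)$, where $u_\theta=u\cos\theta-q\sin\theta$. Put $Z=u+iq\in\mathbb C^d$, $r=|z|^2/2$ and $Z\cdot Z=\sum_jZ_j^2$. Parseval's identity for the trigonometric polynomial $|m+u_\theta|^2-1$ gives
\begin{equation}\label{phibar}
\bP(m,z):=\frac1{2\pi}\int_0^{2\pi}\!\Phi(m+u_\theta)\,\dd\theta
=\frac14\Big[(|m|^2+r-1)^2+2|m\cdot Z|^2+\frac18|Z\cdot Z|^2\Big].
\end{equation}
Let $\gamma_m$ be the probability density proportional to $e^{-2\bP(m,\cdot)/\sigma}$, and define
\begin{equation}\label{defG}
G_\sigma(c)=-\frac\sigma2\log\int_{\rr^{2d}}e^{-2\bP(ce_1,z)/\sigma}\,\dd z .
\end{equation}
By Theorem \ref{theo-G}(a), whose proof uses only \eqref{defG}, this even function has finitely many critical points and $G_\sigma''(0)>0$.

Fix $\bar\sigma>0$. Let $0=c_0<\dots<c_J$ be the nonnegative critical points of $G=G_{\bar\sigma}$, and let
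\[
\M_j=\{(m,\gamma_m):|m|=c_j\}\subset\Y_+ ,
\]
with $\gamma_m$ taken at $\sigma=\bar\sigma$.

\begin{assumption}[H2]
The parameters satisfy $|\sigma-\bar\sigma|+\omega^{-1}+\norm{\nabla U}_\infty\le\eps$.
\end{assumption}

We call a family of steady states \emph{exponentially stable} if each member is Lyapunov stable and every solution starting nearby converges exponentially to some member.

\begin{theorem}\label{theo-main}
Let $d\ge1$ and $\bar\sigma>0$. For every sufficiently small $\varrho>0$ there is $\eps>0$ such that the following holds under {\rm\bf(H1)--(H2)}.
\begin{enumerate}
\item[(i)] Every solution of \eqref{frame} with datum in $\Y_+$ is global and converges in norm to a steady state. Every steady state lies within $\varrho$ of some $\M_j$.
\item[(ii)] If $G''(c_j)\ne0$, the steady states within $\varrho$ of $\M_j$ form exactly one $O(d)$-orbit, and any convergence to them is exponential. For $j=0$ the orbit is a single rest state. The orbit is exponentially stable if $G''(c_j)>0$, and unstable as a set in $\Y_+$ if $G''(c_j)<0$.
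\item[(iii)] If $c_j$ is a local minimum of $G$, degenerate or not, there is a steady state within $\varrho$ of $\M_j$.
\end{enumerate}
\end{theorem}

To apply the theorem we need the critical points. Let $\sigma_d$ be the supremum of those $\sigma$ for which $G_\sigma$ has a critical point $c>0$, with $\sigma_d=0$ if there is none.

\begin{theorem}\label{theo-G}
\begin{enumerate}
\item[(a)] For all $d$ and $\sigma$, the function $G_\sigma$ has finitely many critical points, and $G_\sigma''(0)>0$.
\item[(b)] If $d\ge4$, then $\sigma_d=0$.
\item[(c)] If $d\le3$, then $0<\sigma_d<\infty$. There are constants $\sigma_d'>0$ and $\delta_1=0$, $\delta_2,\delta_3>0$ such that, for $\sigma<\sigma_d'$, $G_\sigma$ has a nondegenerate local minimum $c>0$ with
\begin{gather*}
c^2=1-\delta_d\sqrt\sigma+O(\sigma),\qquad \int u_1^2\gamma_{ce_1}=\frac\sigma2+O(\sigma^{3/2}),\\
\int(|u|^2-u_1^2)\gamma_{ce_1}=\delta_d\sqrt\sigma+O(\sigma).
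\end{gather*}
\item[(d)] If $d\le2$, then $G_\sigma$ has a local maximum and a local minimum in $(0,1)$ for every $\sigma<\sigma_d$. All critical points are nondegenerate unless $\sigma$ belongs to a locally finite subset $\mathcal E_d$ of $(0,\infty)$.
\end{enumerate}
\end{theorem}

Covering a compact interval of noises by finitely many of the intervals in {\bf(H2)}, we obtain the phase diagram.

\begin{corollary}\label{cor-main}
Let $I\subset(0,\infty)$ be a compact interval. There are $\eps,c_*>0$ such that the following holds under {\rm\bf(H1)} whenever $\sigma\in I$ and $\omega^{-1}+\norm{\nabla U}_\infty\le\eps$.
\begin{enumerate}
\item Every solution in $\Y_+$ converges to a steady state. The rest state is unique and exponentially stable, and every flock has speed at least $c_*$.
\item If $I\subset(\sigma_d,\infty)$, and in particular if $d\ge4$, there is no flock. Every solution in $\Y_+$ then converges exponentially to the rest state.
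\item If $d\le2$ and $I\subset(0,\sigma_d)$, flocks exist. If also $I\cap\mathcal E_d=\emptyset$, there is an exponentially stable family of flocks and an unstable one.
\item If $d\le3$ and $I\subset(0,\sigma_d')$, there is an exponentially stable family of flocks.
\end{enumerate}
\end{corollary}

Thus the flocks disappear without slowing down to zero speed, and a swarm at rest remains stable when the noise is lowered again. For existence alone, $U$ need not be small and $\sigma$ need not stay away from zero.

\begin{theorem}\label{theo-morse}
Let $d\le2$ and $1/\sqrt2<\underline c<1$. There is $\eta>0$ such that, under {\rm\bf(H1)}, equation \eqref{kinetic} has a flock of speed greater than $\underline c$ whenever
\[
0<\sigma\le\eta,\qquad \omega^{-1}\le\eta,\qquad\norm{\nabla U}_\infty\le\eta\,\omega .
\]
\end{theorem}

\section{The Averaged Dynamics and its Linearization}

Below, $C$ and $\kappa$ are large and small positive constants that do not depend on $\omega\ge1$, and $\av x=(1+|x|^2)^{1/2}$. The noise $\sigma$ ranges over a fixed compact subset of $(0,\infty)$.

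Friction acts only on $u$. As is usual for damped Hamiltonian diffusions \cite{Wu}, we gain control of $q$ by adding a cross term to the energy. We choose a bounded one, so that the function space does not depend on $\omega$:
\[
H=4+\frac{|z|^2}2+\frac\chi\omega\ge2,\qquad\chi=\arctan\frac{q\cdot u}{\av q},\qquad\Theta=\av u^4+\av q^{2/3}\ge\kappa H^{1/3}.
\]
The derivatives $\nabla_u\chi$ and $\Delta_u\chi$ are bounded, and
\[
\omega\T H=\T\chi\le\av u^2-\frac{\av q}{\av u^2},\qquad \av q^{2/3}\le\frac{\av q}{\av u^2}+\av u^4 .
\]
Let $\mathsf b=b(m+u)+k$, with $k$ independent of $u$. The leading term of $\mathsf b\cdot\nabla_uH$ is $-|u|^4$. Young's inequality therefore gives, for every fixed $L$,
\begin{multline}\label{key}
\omega\T H+\mathsf b\cdot\nabla_uH+L\big(|\nabla_uH|^2+|\Delta_uH|+|\dv_u\mathsf b|\big)\\
\le C_L\big(1+|m|^4+|k|^{4/3}\big)-\kappa\Theta .
\end{multline}

We first treat the linear equation
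\begin{equation}\label{linear}
\partial_tg+\omega\T g+\dv_u\big[(b(m(t)+u)+k(t,q))g\big]-\sigma\Delta_ug=\dv_uS .
\end{equation}
For $0\le t\le1$ put $\norm g_t^2=\int g^2e^{2H}H^t$. The norm $\norm\cdot_0$ is equivalent to that of $\X$, uniformly in $\omega$.

\begin{Lemma}\label{lem-linear}
Let $m$ and $k$ be measurable and bounded by $M$. With constants depending on $M$, the following holds.
\begin{enumerate}
\item[(a)] If $g(0)\in\X$ and $\int_0^1\norm S_t^2\dd t<\infty$, then \eqref{linear} has a unique solution $g\in C([0,1];\X)$ with $\nabla_ug,\Theta^{1/2}g\in L^2(0,1;\X)$. It satisfies
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\norm g_t^2+\kappa\big(\norm{\nabla_ug}_t^2+\norm{\Theta^{1/2}g}_t^2\big)\le C\norm g_t^2+C\norm S_t^2 .
\end{equation}
\item[(b)] If $S=0$, positivity and mass are preserved, and probability densities satisfy $\norm{g(1)}^2\le\frac12\norm{g(0)}^2+C$.
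\item[(c)] If $S=0$ and $m,k$ do not depend on $t$, there is exactly one stationary probability density with finite third moments. It satisfies $\norm g\le C$, and every stationary solution in $\X$ is a multiple of it.
\end{enumerate}
\end{Lemma}

\proof (a) With $w=e^{2H}H^t$, integration by parts gives
\begin{multline*}
\frac{\dd}{\dd t}\int g^2w+2\sigma\int|\nabla_ug|^2w\\
=\int g^2\big(\partial_tw+\omega\T w+\mathsf b\cdot\nabla_uw-w\dv_u\mathsf b+\sigma\Delta_uw\big)-2\int S\cdot\nabla_u(gw).
\end{multline*}
Since $\partial_tw=w\log H$ and $\log H=o(\Theta)$, the bracket is at most $(C-\kappa\Theta)w$ by \eqref{key}. This yields \eqref{energy}. On test functions, the same computation is the coercivity required by Lions' existence theorem, which is applied as in \cite[Appendix A]{Degond}. To justify the identity for a weak solution, one uses the Green formula given there with $w$ multiplied by a cut-off function of $|z|^2/n$. This cut-off is annihilated by $\T$. The remaining errors are dominated by $C(\Theta g^2+|\nabla_ug|^2+|S|^2)w$ and vanish as $n\to\infty$. All of this also holds with $w=e^{2H}$, which gives continuity in time and uniqueness.

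(b) Positivity follows by testing with the negative part of $g$, and conservation of mass by testing with $1$.

We next gain regularity by the Fourier method for kinetic equations (compare \cite{Bouchut}). Put $h(t,z)=g(t,R_{\omega t}z)$, $\theta=\omega t$ and $\nabla_\theta=\cos\theta\,\nabla_u-\sin\theta\,\nabla_q$. Then
\begin{equation}\label{rotating}
\partial_th-\sigma\nabla_\theta\cdot\nabla_\theta h=-\nabla_\theta\cdot Q,\qquad Q=(\mathsf b\circ R_\theta)h .
\end{equation}
With $\zeta_\theta=\zeta_u\cos\theta-\zeta_q\sin\theta$, the Fourier transform in $z$ satisfies
\begin{equation}\label{fourier}
\partial_t|\hat h|^2+\sigma|\zeta_\theta|^2|\hat h|^2\le\sigma^{-1}|\hat Q|^2 .
\end{equation}
Some component of $\zeta_{\omega t}$ is a sinusoid in $t$ of amplitude at least $|\zeta|/\sqrt d$. Hence the set of $t\in[0,1]$ with $|\zeta_{\omega t}|\le|\zeta|^{1/3}$ has measure at most $C|\zeta|^{-2/3}$. On this set we use the bound on $\sup_t|\hat h|^2$ from \eqref{fourier}, and on its complement we use the dissipation term. This gives
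\begin{equation}\label{hypo}
\int_0^1\norm h_{H^{1/3}}^2\,\dd t\le C\Big(\norm{h(0)}_{L^2}^2+\int_0^1\norm Q_{L^2}^2\,\dd t\Big),
\end{equation}
where $\norm\cdot_{H^{1/3}}$ is the Sobolev norm. The right-hand side is at most $C\norm{g(0)}^2$.

By compactness of the embedding, for every $\eta>0$,
\[
\norm g^2\le\eta\big(\norm{\Theta^{1/2}g}^2+\norm g_{H^{1/3}}^2\big)+C_\eta\norm g_{L^1}^2 .
\]
Therefore $\norm{g(1)}^2\le C\int_0^1\norm g^2\dd t\le C\eta\norm{g(0)}^2+C_\eta$, and we take $\eta$ small.

(c) By (b), a weak limit of time averages of a solution is a stationary probability density with $\norm g\le C$.

The diffusion associated with \eqref{linear} does not explode, by \eqref{key}. It differs from $\dd q=\omega u\,\dd t$, $\dd u=-\omega q\,\dd t+\sqrt{2\sigma}\,\dd B$ by a locally bounded drift in the directions of the noise. By Girsanov's theorem \cite[Chapter 7]{LS}, it is unique in law and its transition probabilities are equivalent to nondegenerate Gaussians. It therefore has at most one invariant probability measure. The superposition principle \cite{Trevisan} states that a weakly continuous probability solution of a Fokker--Planck equation, with coefficients integrable against it, consists of the marginals of a solution of the martingale problem. So every stationary density with finite third moments is invariant, and uniqueness follows.

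If $g\in\X$ is stationary, then so is $|g|$, because positivity and mass are preserved. Both $g_+$ and $g_-$ are thus multiples of the stationary density. \QEDA

\begin{Lemma}\label{lem-nonlinear}
Assume {\rm\bf(H1)} and $\norm{\nabla U}_\infty\le1$. The following holds uniformly in the parameters.
\begin{enumerate}
\item[(a)] For each $R$ there is $\tau\in(0,1]$ such that \eqref{frame} has a unique solution $y=(m,g)$ on $[0,\tau]$ for every datum in $B_R$. The maps $y(0)\mapsto y(t)$ are bounded in $C^{1,1}(B_R)$. The norm $\norm{g(t)}_t$ is bounded, and the same is true for solutions of the linearized system with bounded data.
\item[(b)] Solutions with data in $\Y_+$ are global and stay in $\Y_+$. They are bounded in terms of $\norm{y(0)}$, and $\limsup_{t\to\infty}\norm{y(t)}\le R_0$ for a constant $R_0$ independent of the datum.
\end{enumerate}
\end{Lemma}

\proof (a) Given a curve $y^\flat=(m^\flat,g^\flat)$ in $\rr^d\times\X$, set $m(t)=m(0)+\int_0^tF(y^\flat)$. Let $g$ solve \eqref{linear} with this $m$, with $k=K[g^\flat]-F(y^\flat)$ and with $S=0$. By \eqref{energy}, the map $y^\flat\mapsto(m,g)$ preserves a large ball of $C([0,\tau];\rr^d\times\X)$ when $\tau$ is small. For two curves at distance $D$, the two functions $m$ differ by at most $C\tau D$. The difference of the two functions $g$ solves \eqref{linear} with $|S|\le CD(1+\tau\av u^2)|g|$. Since $\av u^4\le\Theta$, we have $\int_0^\tau\norm S_t^2\dd t\le C\tau D^2$, so the map is a contraction.

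For the difference of two solutions $y,y'$ of \eqref{frame}, the source obeys $|S|\le C\av u^2|g|\,\norm{y-y'}$. Gronwall's lemma applies to \eqref{energy} with the integrable coefficient $\norm{\Theta^{1/2}g}_t^2$, and gives Lipschitz dependence on the datum in all norms of \eqref{energy}. The linearized system has a source of the same form. The drift in \eqref{frame} is polynomial in $y$, and all its $y$-derivatives are $O(\av u^2)$. The same estimate therefore bounds the Taylor remainder and the difference of two linearized solutions, which gives the $C^{1,1}$ bound.

(b) Positivity follows from Lemma \ref{lem-linear}(b). With $v=m+u$, let
\[
Y=\frac{|m|^2}2+\int Hg,\qquad\Lambda=\log\int e^{H/2}g,\qquad M_4=\int|v|^4g .
\]
Since $\int ug=0$, we have $|m|^4\le M_4$ and $\int|u|^2g\le\int|v|^2g$. Also $|F|^{4/3}\le C(1+M_4)$. Consequently
\[
\dot Y=\int\Big[v\cdot b(v)+\T\chi+\frac{(b(v)-F)\cdot\nabla_u\chi}\omega+K\cdot\nabla_uH+\sigma\Delta_uH\Big]g\le C-\frac{M_4}2 .
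\]
The function $x(\log x)^{1/3}$ is convex for $x\ge e$. By \eqref{key} and Jensen's inequality,
\[
\dot\Lambda\le C_1(1+M_4)-\kappa\frac{\int H^{1/3}e^{H/2}g}{\int e^{H/2}g}\le C_1(1+M_4)-\kappa\Lambda^{1/3}.
\]
Jensen's inequality also gives $Y\le|m|^2/2+2\Lambda$. Hence $\mathcal L=\Lambda+2(C_1+1)Y$ satisfies
\[
\dot{\mathcal L}\le C-M_4-\kappa\Lambda^{1/3}\le C-\kappa\mathcal L^{1/3}.
\]
Thus $m$ and $F$ are bounded in terms of the datum, and eventually by a constant independent of it. Iterating Lemma \ref{lem-linear}(b) gives the same for $\norm g$. \QEDA

In the rotating variable $h(t,z)=g(t,R_{\omega t}z)$, the system \eqref{frame} with $U=0$ reads
\begin{equation}\label{oscillating}
\partial_th=\dv_z\Big[h\Big(\nabla_z\Phi_\theta-\int h\nabla_z\Phi_\theta\Big)\Big]+\sigma\nabla_\theta\cdot\nabla_\theta h,\qquad\dot m=-\int h\nabla_m\Phi_\theta,
\end{equation}
where $\Phi_\theta=\Phi(m+u_\theta)$ and $\theta=\omega t$. Its average over $\theta$, at $\sigma=\bar\sigma$, is the first-order system
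\begin{equation}\label{averaged}
\partial_th=\dv_z\Big[h\Big(\nabla_z\bP-\int h\nabla_z\bP\Big)\Big]+\frac{\bar\sigma}2\Delta_zh,\qquad\dot m=-\int h\nabla_m\bP .
\end{equation}
For bounded $m$, formula \eqref{phibar} gives $z\cdot\nabla_z\bP\ge\kappa|z|^4-C$ and $|\nabla_m\nabla_z\bP|\le C\av z^2$. So the proof of Lemma \ref{lem-nonlinear}(a) applies to \eqref{averaged}, with $\chi=0$ and $\Theta=\av z^4$. It applies equally with the weight $e^{|z|^2/2}$. Any weak solution bounded in $\X$ is an energy solution for this smaller weight, by parabolic regularity. Such weak solutions are therefore unique.

Fix $R>R_0+2$ so that $B_{R-1}$ contains all solutions of \eqref{frame} starting on the sets $\M_j$. Let $\tau$ be an existence time on $B_R$ for both systems, and let $\Psi$ be the time-$\tau/2$ map of \eqref{averaged}. Under {\bf(H2)}, let $T_\eps$ be a multiple of $2\pi/\omega$ nearest to $\tau/2$, and let $\Psi_\eps$ be the time-$T_\eps$ map of \eqref{frame}. At that time $g$ and $h$ coincide.

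\begin{Lemma}\label{lem-averaging}
As $\eps\to0$, $\Psi_\eps\to\Psi$ in $C^1(B_R)$, uniformly over the parameters allowed by {\rm\bf(H2)}. The map $\Psi$ sends weakly convergent sequences to strongly convergent ones, and each $D\Psi(y)$ is compact.
\end{Lemma}

\proof Take $\eps_n\to0$, $y_n\rightharpoonup y$ in $B_R$ and $\tilde y_n\rightharpoonup\tilde y$ in $\Y_0$. We claim that, in norm,
\begin{equation}\label{weakstrong}
\Psi_{\eps_n}(y_n)\to\Psi(y),\qquad D\Psi_{\eps_n}(y_n)\tilde y_n\to D\Psi(y)\tilde y .
\end{equation}
Let $(m_n,h_n)$ and $(\tilde m_n,\tilde h_n)$ be the solution and the linearized solution in the rotating variable. The functions $m_n$ and $\tilde m_n$ are uniformly Lipschitz. Both $h_n$ and $\tilde h_n$ solve equations of the form \eqref{rotating}. Their fluxes $Q_n$ are finite sums of terms $z^\alpha h_n$ and $z^\alpha\tilde h_n$, $|\alpha|\le3$, multiplied by bounded functions of $t$, plus terms containing $U$ that tend to zero in $L^2$.

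By \eqref{hypo}, $h_n$ and $\tilde h_n$ are bounded in $L^2_tH^{1/3}_z\cap L^\infty_t\X$. Their time derivatives are bounded in $L^\infty_tH^{-2}_z$. The Aubin--Lions lemma and the Gaussian weight show that $z^\alpha h_n$ and $z^\alpha\tilde h_n$ are relatively compact in $L^2_{t,z}$. It follows that
\[
\sup_n\int_0^\tau\!\!\int_{|\zeta|>L}|\hat Q_n|^2\to0\qquad\text{as }L\to\infty .
\]
Fix $t_0>0$. Integrate \eqref{fourier} over $|\zeta|>L$ and from time $s$ to time $t\ge t_0$, and average over $s\in(0,t_0)$. This shows that the Fourier tails of $h_n(t)$ and $\tilde h_n(t)$ are small, uniformly in $n$ and $t\in[t_0,\tau]$. Their spatial tails are uniformly small in $\X$, because $\norm\cdot_t$ contains the extra weight $H^{t}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([t_0,\tau];\X)$ for every $t_0>0$.

In particular, all moments converge boundedly on $(0,\tau]$. Each term on the right-hand side of the weak form of \eqref{oscillating}, or of its linearization, is a finite sum of products of $e^{ij\omega_nt}$, $j\in\mathbb Z$, with functions converging in $L^1(0,\tau)$. By the Riemann--Lebesgue lemma only $j=0$ survives. The limits therefore solve \eqref{averaged} and its linearization, with data $y$ and $\tilde y$. Uniqueness proves \eqref{weakstrong}.

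The same argument, with $|\zeta|^2/2$ in place of $|\zeta_\theta|^2$, proves \eqref{weakstrong} with $\Psi$ in place of $\Psi_{\eps_n}$. This gives the last two assertions. Since balls are weakly compact, comparing the two versions of \eqref{weakstrong} gives the convergence in $C^1(B_R)$. \QEDA

In the rest of this section we write $\sigma$ for $\bar\sigma$. The free energy of \eqref{averaged} is
\begin{equation}\label{free}
\FF(m,h)=\int\bP h+\frac\sigma2\int h\log h=G(|m|)+\frac\sigma2\int h\log\frac h{\gamma_m}\ge G(|m|).
\end{equation}
It is continuous on $\Y_+$, by $|h\log h|\le C(h^{1/2}+h^2)$ and dominated convergence.

\begin{Lemma}\label{lem-gradient}
The functional $\FF$ does not increase along solutions of \eqref{averaged} in $\Y_+$. The points of $\bigcup_j\M_j$ are equilibria, and $\FF(\Psi(y))<\FF(y)$ at every other point of $B_R\cap\Y_+$.
\end{Lemma}

\proof For $t>0$ the density $h$ is positive and smooth in $z$. Put $\mu=\bP+\frac\sigma2\log h$ and $\lambda=\int h\nabla_z\mu=\int h\nabla_z\bP$. Then $\partial_th=\dv_z[h(\nabla_z\mu-\lambda)]$, and the entropy identity reads
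\[
\frac{\dd\FF}{\dd t}=-|\dot m|^2-\int h|\nabla_z\mu-\lambda|^2 .
\]
If this vanishes, then $h$ is proportional to $\gamma_me^{2\lambda\cdot z/\sigma}$. Since $\gamma_m$ is even, the constraint $\int(\lambda\cdot z)h=0$ forces $\lambda=0$. Thus $h=\gamma_m$, and $0=\dot m=-\nabla_mG(|m|)$. The converse is immediate. \QEDA

As in \cite{CHM}, the neutral modes of the linearization can now be identified, and they carry no Jordan block.

\begin{Lemma}\label{lem-spectrum}
Let $c=c_j$, $P=(ce_1,\gamma)\in\M_j$ and $A=D\Psi(P)$, acting on $\Y_0$. The nonzero eigenvalues of $A$ are positive and semisimple. If $G''(c)\ne0$, then $\ker(A-I)$ is the tangent space of $\M_j$ at $P$. If $G''(c)=0$, it is spanned by this space and $p=(e_1,\partial_c\gamma_{ce_1})$. There is an eigenvalue greater than $1$ if and only if $G''(c)<0$.
\end{Lemma}

\proof Let $E$ be the real generalized eigenspace of a nonzero eigenvalue and its conjugate. It is finite-dimensional, and the linearized semigroup acts on it as a group $e^{t\mathcal A}$.

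We first show that $\tilde h/\gamma\in H^1(\gamma)$ for $(\tilde m,\tilde h)\in E$. The linearized equation is $\partial_t\tilde h=\dv(\tilde h\nabla\bP)+\frac\sigma2\Delta\tilde h$, plus a source equal to $\gamma$ times a polynomial. We estimate it with the weight $e^{|z|^2+\beta(t)\bP}$, where $0\le\beta\le2/\sigma$. The source has finite norm for this weight. The zeroth-order coefficient in the energy identity is
\[
\frac{\dot\beta}2\bP+\frac12\Delta\bP+\frac\sigma2|z|^2-\Big(1-\frac{\sigma\beta}2\Big)z\cdot\nabla\bP-\frac\beta2\Big(1-\frac{\sigma\beta}4\Big)|\nabla\bP|^2 .
\]
It is at most $C-\kappa|z|^4-\kappa\beta|z|^6$ if $\dot\beta$ is below a fixed small constant. We may thus raise $\beta$ from $0$ to $2/\sigma$ in finite time, after which $\tilde h/\gamma\in H^1(\gamma)$ for almost every $t$. As $e^{t\mathcal A}$ is invertible on $E$, the claim follows.

Let $(\cdot,\cdot)$ be the scalar product of $L^2(\gamma)$, and let $\mathcal V$ be the orthogonal complement of the affine functions. The quadratic form $\frac\sigma2\int|\nabla\varphi-\int\gamma\nabla\varphi|^2\gamma$ defines a self-adjoint operator $\NN\ge0$ on $\mathcal V$. Its resolvent is compact, since $H^1(\gamma)$ embeds compactly in $L^2(\gamma)$. The form vanishes only on affine functions, so $\NN$ is invertible on $\mathcal V$. This is where the restriction to consistent states is needed.

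The components of $a=\nabla_m\bP(ce_1,\cdot)$ are even and have mean zero, so they lie in $\mathcal V$. Put $\psi=\tilde h/\gamma$ and $\varphi=\psi+\frac2\sigma a\cdot\tilde m$, both in $\mathcal V$. The linearized system becomes
\begin{equation}\label{linearized}
\dot\psi=-\NN\varphi,\qquad\dot{\tilde m}=-\mathsf G\tilde m-(a,\varphi),
\end{equation}
where $\mathsf G=\int\gamma\,D_m^2\bP-\frac2\sigma\int\gamma\,a\otimes a$ is the Hessian of $m\mapsto G(|m|)$. It equals $G''(c)e_1\otimes e_1$ if $c>0$, and $G''(0)I$ if $c=0$. Equip $E$ with the scalar product
\[
[y,y']=\tilde m\cdot\tilde m'+\frac\sigma2(\NN^{-1}\psi,\psi').
\]
When \eqref{linearized} is inserted, the terms containing $a$ cancel:
\[
[\mathcal Ay,y']=-\mathsf G\tilde m\cdot\tilde m'-\frac\sigma2(\varphi,\varphi').
\]
So $\mathcal A$ is symmetric, and its eigenvalues are real and semisimple. They are nonpositive if $G''(c)\ge0$. By \eqref{linearized}, the kernel is given by $\varphi=0$ and $\mathsf G\tilde m=0$. Since $\varphi=0$ means $\tilde h=\tilde m\cdot\nabla_m\gamma_m$, this is the stated space.

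Finally let $G''(c)<0$. Take $\tilde m=e_1$ and $\varphi=\frac{2\nu}\sigma(\nu+\NN)^{-1}a_1$. By symmetry, $(a_i,\varphi)=0$ for $i>1$. We obtain an eigenvector of \eqref{linearized} with growth rate $\nu$ if
\[
\nu+G''(c)+\frac{2\nu}\sigma\big(a_1,(\nu+\NN)^{-1}a_1\big)=0 .
\]
The left-hand side is negative at $\nu=0$ and tends to $+\infty$, so it has a positive root. \QEDA

\section{Proof of the main result}

We study the orbits $y_k=y(kT_\eps)$ of $\Psi_\eps$. Step 1 is a pseudo-orbit argument of the kind used in \cite{Benaim}. Steps 2 and 3 give a direct proof of convergence near the family $\M_j$, which is normally hyperbolic when $G''(c_j)\neq0$. The observation that one further neutral direction does not prevent convergence goes back to \cite{HR,BP}. We call the closed $\varrho$-neighbourhood of $\M_j$ its \emph{tube}.

\medskip\noindent\emph{Step 1: every orbit in $\Y_+$ eventually stays in one tube.}
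The set $\KK=\Psi(B_R\cap\Y_+)\cap B_R$ is compact by Lemma \ref{lem-averaging}. By Lemma \ref{lem-nonlinear}(b), we may assume that $y_k\in B_{R-1}$ for all $k$. Put $x_k=\Psi(y_{k-1})$. As $\eps\to0$, uniformly in $k$ and in the orbit,
\[
x_k\in\KK,\qquad x_k-y_k=o(1),\qquad x_{k+1}-\Psi(x_k)=o(1).
\]
By uniform continuity on compact sets, $\FF(x_{k+1})\le\FF(\Psi(x_k))+o(1)$.

Call a level $L$ regular if it differs from all the values $G(c_j)$. By Lemma \ref{lem-gradient} and compactness, the maximum of $\FF\circ\Psi$ on $\KK\cap\{\FF\le L\}$ is then less than $L$. For small $\eps$ it follows that
\begin{equation}\label{level}
\FF(x_k)\le L\quad\Longrightarrow\quad\FF(x_{k+1})\le L .
\end{equation}
In the same way there is $\kappa>0$ such that $\FF(x_{k+1})\le\FF(x_k)-\kappa$ whenever $x_k$ is at distance at least $\varrho/2$ from $\bigcup_j\M_j$.

Choose finitely many regular levels, spaced less than $\kappa$ apart and spanning $\FF(\KK)$. Each such drop crosses one of them, and by \eqref{level} it is never crossed back. So there are finitely many drops, and $y_k$ eventually stays in the union of the tubes. There we have $\norm{y_{k+1}-y_k}\le C\varrho$, so the orbit cannot jump between tubes. In particular, every fixed point of $\Psi_\eps$ in $\Y_+$ lies in a tube.

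\medskip\noindent\emph{Step 2: the drift along the family is small.}
Fix $j$, and let $c$, $P$ and $A$ be as in Lemma \ref{lem-spectrum}. We choose small constants in the order $\eta$, $\varrho_1$, $\varrho\le\varrho_1^2$, $\eps$. The constants $C$ do not depend on them. By Lemma \ref{lem-averaging}, we may assume that $\norm{D\Psi_\eps-A}\le\eta$ within distance $C\varrho_1$ of $P$.

If $c>0$, let $\Sigma$ be the average over the subgroup of $O(d)$ fixing $e_1$. If $c=0$, let $\Sigma=I$. In both cases $\Sigma$ commutes with $A$. Let $\Pi_0$ be the spectral projection onto $\ker(A-I)$. Then $\Pi=\Pi_0(I-\Sigma)$ projects onto the tangent space of $\M_j$. Also $\Pi_0\Sigma=\ell(\cdot)p$ for a linear functional $\ell$, and $\ell=0$ unless $G''(c)=0$. We claim that
\begin{equation}\label{drift}
\norm{\Pi D}\le C\eta\norm D\qquad\text{if }D=\Psi_\eps(y)-y\text{ and }\norm{y-P}\le\varrho_1 .
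\end{equation}

This is trivial if $c=0$ or $d=1$. Otherwise, suppose first that the mean velocity of $y$ is parallel to $e_1$. Then $w=y-\Sigma y$ has zero $m$-component. No nonzero vector of $\ker(A-I)$ has this property, and $A$ is compact, so $\norm w\le C\norm{(A-I)w}$. By equivariance, $\Psi_\eps(\Sigma y)$ is $\Sigma$-invariant. Hence
\[
(I-\Sigma)D=(A-I)w+O(\eta\norm w).
\]
This gives
\begin{equation}\label{axial}
\norm{y-\Sigma y}\le C\norm D ,
\end{equation}
and then \eqref{drift}, because $\Pi_0(A-I)=0$. A general $y$ is reduced to this case by a rotation $O$ with $|O-I|\le C\varrho_1$. The action is unitary and strongly continuous, and $\Pi$ has finite rank. So $\norm{O\Pi O^{-1}-\Pi}\le\eta$ for small $\varrho_1$, and \eqref{drift} follows.

\medskip\noindent\emph{Step 3: an orbit that stays in a tube converges.}
After applying an element of $O(d)$ we have $\norm{y_0-P}\le\varrho$. Let $D_k=y_{k+1}-y_k$, and let $D_k^s$ and $D_k^u$ be its components in the stable and unstable subspaces of $A$. Choose equivalent norms on these subspaces in which $A$ contracts by a factor $\lambda<1$ and expands by a factor $\lambda^{-1}$, respectively. Set
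\[
N_k=\max\{\norm{D_k^s},\ |\ell(D_k)|,\ \norm{D_k^u}\}.
\]
Suppose that $y_0,\dots,y_n$ are within $\varrho_1$ of $P$. By \eqref{drift}, $N_k$ is comparable to $\norm{D_k}$ for $k\le n$, and
\[
D_{k+1}=AD_k+O(\eta N_k)\qquad(k<n).
\]
Call $k$ \emph{unstable} if $N_k=\norm{D_k^u}$, \emph{neutral} if it is not unstable and $N_k=|\ell(D_k)|$, and \emph{stable} otherwise. Fix $\lambda'\in(\lambda,1)$. For small $\eta$, the last display has three consequences.
\begin{itemize}
\item If $k$ is unstable, so is $k+1$, and $N_{k+1}\ge N_k/\lambda'$.
\item If $k$ is neutral, then $k+1$ is not stable, and $\ell(D_{k+1})$ has the sign of $\ell(D_k)$.
\item If $k$ and $k+1$ are stable, then $N_{k+1}\le\lambda'N_k$.
\end{itemize}
The indices $0,\dots,n$ therefore split into a stable block, a neutral block $k'\le k<k''$ and an unstable block, in this order. Any of them may be empty. Summing two geometric series and one telescoping series, we get
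\begin{equation}\label{length}
\sum_{k=0}^n\norm{D_k}\le C\big(\norm{D_0}+|\ell(y_{k''}-y_{k'})|+\norm{D_n}\big).
\end{equation}

In the tube, $\norm{D_k}\le C\varrho$. The functional $\ell$ vanishes on the tangent space of the smooth manifold $\M_j$, so $|\ell(y_k-P)|\le C(\varrho+\varrho_1^2)$ for $k\le n+1$. Thus \eqref{length} gives $\norm{y_{n+1}-P}\le C\varrho_1^2<\varrho_1$. By induction, the whole orbit stays within $\varrho_1$ of $P$ and has finite length. It converges to a fixed point of $\Psi_\eps$.

Since the $N_k$ are bounded, no index with $D_k\ne0$ is unstable. If $G''(c)\ne0$, no index is neutral either, and so
\begin{equation}\label{rate}
\norm{D_k}\le C(\lambda')^k\norm{D_0}.
\end{equation}

\medskip\noindent\emph{Step 4: the fixed points are steady states.}
A fixed point in the tube can be moved by $O(d)$ so that it lies within $C\varrho$ of $P$ and, if $c>0$, has mean velocity parallel to $e_1$. By \eqref{axial} it is then $\Sigma$-invariant. The solution of \eqref{frame} through it is periodic and consists of $\Sigma$-invariant fixed points of $\Psi_\eps$.

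Let $G''(c)\neq0$. Then $A-I$ is invertible on the range of $\Sigma$. The contraction principle, applied to $y\mapsto y-(A-I)^{-1}(\Psi_\eps(y)-y)$, gives exactly one $\Sigma$-invariant fixed point $P_\eps\in\Y$ within $\varrho_1$ of $P$. Moreover $P_\eps\to P$ as $\eps\to0$. By uniqueness and continuity in time, the solution through $P_\eps$ is constant. Its density is a stationary solution of \eqref{linear} with mass one, so it is nonnegative by Lemma \ref{lem-linear}(c). If $c=0$, uniqueness shows that $P_\eps$ is $O(d)$-invariant, and hence $m=0$.

Let $G''(c)=0$. On the range of $\Sigma$ we have $\norm w\le C(\norm{(A-I)w}+|\ell(w)|)$. The difference $w$ of two $\Sigma$-invariant fixed points near $P$ satisfies $\norm{(A-I)w}\le\eta\norm w$. So $y\mapsto\ell(y-P)$ is injective on these fixed points. A periodic solution in $\Y_+$ as above stays in the tube by Step 1, and hence near $P$. If it were not constant, we would obtain a continuous injection of a circle into $\rr$, which is impossible.

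In both cases the limit found in Step 3 is a steady state. The Lipschitz bound of Lemma \ref{lem-nonlinear}(a) extends the convergence, and the rate \eqref{rate}, to continuous time. This proves (i) and the first two assertions of (ii).

\medskip\noindent\emph{Step 5: stability and instability.}
If $G''(c)>0$, all indices with $D_k\ne0$ are stable. So \eqref{rate} holds for any orbit as long as it stays within $\varrho_1$ of $P$. Since $\norm{D_0}\le C\norm{y_0-P_\eps}$, an orbit starting close to $P_\eps$ stays within $C\norm{y_0-P_\eps}$ of it. By Step 4 it converges exponentially to a member of the family.

If $G''(c)<0$, choose $y'\in\Y_+$ such that the direction of $y'-P$ is close to an unstable eigenvector of $A$. This is possible because $\gamma$ is continuous and positive, and bounded compactly supported perturbations are dense in $\Y_0$. For small $s>0$, the point $y_0=P_\eps+s(y'-P_\eps)$ lies in $\Y_+$, and
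\[
D_0=(A-I)(y_0-P_\eps)+O(\eta\norm{y_0-P_\eps}).
\]
So $D_0\ne0$ and the index $0$ is unstable. By Step 3 the orbit leaves the tube, however small $s$ is. This completes (ii).

For (iii) we may assume $c>0$. Take $a\in(0,c)$ such that $c$ is the only critical point in $[c-2a,c+2a]$. Take a regular level $L$ with
\[
G(c)<L<\min\{G(c'):a/2\le|c'-c|\le a\}.
\]
By \eqref{free} and Lemma \ref{lem-gradient}, a solution of \eqref{averaged} with $\FF\le L$ and $\big||m|-c\big|\le a$ keeps $\big||m|-c\big|<a/2$. Together with \eqref{level}, this shows that the sequence $x_k$ of Step 1, started from $y_0=P$, keeps $\FF\le L$ and $\big||m|-c\big|\le a$. The steady state to which this orbit converges must therefore lie in the tube of $\M_j$. \QEDA

\section{Critical noise and critical dimension}

We now prove Theorem \ref{theo-G}. Write
\[
c^2=\sqrt\sigma\,\xi,\qquad1-c^2=\sqrt\sigma\,\delta,\qquad\text{so that}\quad\xi+\delta=\sigma^{-1/2},
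\]
and measure $Z$ in units of $\sigma^{1/4}$. Split $Z=(Z_1,Z')$, and put $r_1=|Z_1|^2/2$, $r'=|Z'|^2/2$ and $w=Z'\cdot Z'$. By \eqref{phibar}, $\gamma_{ce_1}$ becomes the probability density proportional to
\begin{equation}\label{gibbs}
\exp\Big(-\frac12(r-\delta)^2-2\xi r_1-\frac1{16}|Z_1^2+w|^2\Big),\qquad r=r_1+r' .
\end{equation}
Let $\EE$ denote the corresponding expectation. Differentiating \eqref{defG}, we find
\begin{equation}\label{Gamma}
G_\sigma'(c)=-c\sqrt\sigma\,\Gamma(\xi,\delta),\qquad\Gamma(\xi,\delta)=\delta-\EE[r+2r_1].
\end{equation}
For $d\ge3$, the Gram matrix of the real and imaginary parts of $Z'$ is linearly parametrized by $(r',w)$ and has determinant $r'^2-|w|^2/4$. By Wishart's formula, the image of Lebesgue measure under $Z'\mapsto(r',w)$ has density proportional to
\begin{equation}\label{wishart}
(4r'^2-|w|^2)^{(d-4)/2}\,\mathbf 1_{\{2r'>|w|\}} .
\end{equation}
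We shall use twice that multiplying a Gaussian density on $\rr$ by a nondecreasing function, and renormalizing, does not lower its mean.

\medskip\noindent\emph{Proof of (b).}
If $d\ge4$, then \eqref{wishart} is nondecreasing in $r'$. Conditioning on $(Z_1,w)$ gives $\EE r\ge\delta$. Hence $\Gamma\le-2\EE r_1<0$ everywhere.

\medskip\noindent\emph{Proof of (a).}
For $c\ge1$ we have $\delta\le0$, so $G_\sigma'(c)>0$. Since $G_\sigma$ is analytic, it has finitely many critical points. It remains to show that
\begin{equation}\label{rest}
\Gamma(0,\delta)<0\qquad\text{for }\delta\ge0 .
\end{equation}
By (b) we may assume $d\le3$. At $\xi=0$, symmetry gives $\EE r_1=\EE r/d$. Given the direction of $Z$, the variable $r>0$ has density proportional to $r^{d-1}e^{-(r-\delta)^2/2-\alpha r^2/4}$, where $\alpha=|Z\cdot Z|^2/|Z|^4\in[0,1]$. Its mean is at least $\delta/(1+\alpha/2)\ge2\delta/3$. Therefore
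\[
\Gamma(0,\delta)=\delta-(1+2/d)\,\EE r\le\big(\tfrac32-\tfrac53\big)\EE r<0 .
\]

\medskip\noindent\emph{Proof of (c).}
For large $\sigma$ and $0\le c\le1$, the point $(\xi,\delta)$ is close to $(0,0)$, where $\Gamma<0$ by \eqref{rest}. So $\sigma_d<\infty$.

The substitution $Z_1=\xi^{-1/2}Y$ in \eqref{gibbs} shows that $\Gamma$ is a smooth function of $(1/\xi,\delta)$ up to $1/\xi=0$, and that $\EE r_1=1/(2\xi)+O(\xi^{-2})$. Let $\Gamma_\infty(\delta)$ be its value at $1/\xi=0$. For $d=1$ we have $\Gamma_\infty(\delta)=\delta$. For $d=2,3$, the limiting density of $r$ is proportional to $e^{-(r-\delta)^2/2}k_d(r)$. Here $k_d=0$ for $r<0$, and for $r>0$
\[
k_2(r)=e^{-r^2/4},\qquad k_3(r)=\int_0^re^{(s^2-r^2)/4}\,\dd s .
\]
The second formula follows from \eqref{wishart} with $s^2=r^2-|w|^2/4$. An integration by parts gives
\[
\Gamma_\infty(\delta)=-\frac{\int e^{-(r-\delta)^2/2}\,\dd k_d(r)}{\int e^{-(r-\delta)^2/2}k_d(r)\,\dd r}.
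\]

There is $r_0\ge0$ such that the measure $\dd k_d$ is nonnegative on $[0,r_0]$ and negative on $(r_0,\infty)$. For $d=2$ this holds with $r_0=0$. For $d=3$ we have $k_3'=1-rk_3/2$, so $k_3''=-k_3/2<0$ at every critical point, while $k_3$ vanishes at $0$ and at infinity. Consequently
\[
\int e^{-r^2/2}e^{\delta(r-r_0)}\,\dd k_d(r)
\]
has strictly negative derivative in $\delta$ and tends to $-\infty$. It is a positive multiple of $-\Gamma_\infty(\delta)$, and $\Gamma_\infty(0)<0$. So for each $d\le3$, $\Gamma_\infty$ has exactly one zero $\delta_d$. It satisfies $\Gamma_\infty'(\delta_d)>0$, with $\delta_1=0$ and $\delta_2,\delta_3>0$.

Now insert $1/\xi=\sqrt\sigma/(1-\sqrt\sigma\,\delta)$. For small $\sigma$, the implicit function theorem gives a zero $\delta=\delta_d+O(\sqrt\sigma)$ of $\Gamma$, at which the derivative in $\delta$ at fixed $\sigma$ is positive. Since $\delta$ decreases with $c$, \eqref{Gamma} gives $G_\sigma''(c)>0$. The expansions follow from $\EE r'=\delta-3\EE r_1$ and the invariance of $\gamma_m$ under $R_\theta$.

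\medskip\noindent\emph{Proof of (d).}
The main point is that, for $d\le2$ and $\xi\ge0$,
\begin{equation}\label{monotone}
\partial_\xi\Gamma=2\Cov(r_1,r)+4\Var(r_1)>0 .
\end{equation}
For $d=1$ this is clear. For $d=2$, it suffices to show that $\EE[r_1|r]$ is nondecreasing in $r$.

If $\phi$ is the relative phase of $Z_1$ and $Z_2$, then $|Z\cdot Z|^2/16=r^2/4-r_1r'\sin^2\phi$. Given $r$, the density $\pi_r$ of $r_1\in(0,r)$ is therefore proportional to
\[
e^{\mathcal S(r_1(r-r_1))-2\xi r_1},\qquad\mathcal S(x)=\log\int_0^{2\pi}e^{x\sin^2\phi}\,\dd\phi .
\]
The function $\mathcal S$ is increasing and convex. Differentiation gives
\[
\frac{\dd}{\dd r}\EE[r_1|r]=\pi_r(r)\big(r-\EE[r_1|r]\big)+\Cov\big(r_1,r_1\mathcal S'(r_1r')\,\big|\,r\big).
\]
The first term is positive. For the second, condition further on $s=|r_1-r/2|$. Both
\[
\mathcal S'(r_1r')=\mathcal S'(r^2/4-s^2)\qquad\text{and}\qquad\EE[r_1|r,s]=r/2-s\tanh(2\xi s)
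\]
are nonnegative and nonincreasing in $s\in[0,r/2]$. At fixed $r$, the second term equals
\[
\EE\big[\mathcal S'\Var(r_1|s)\big]+\Cov\big(\EE[r_1|s],\,\mathcal S'\,\EE[r_1|s]\big).
\]
This is nonnegative, because two nonincreasing functions of $s$ have nonnegative covariance. Thus \eqref{monotone} holds.

Let $\sigma<\sigma_d$. Then $\Gamma$ has a zero $(\xi_0,\delta_0)$ with $\xi_0,\delta_0>0$ and $\xi_0+\delta_0<\sigma^{-1/2}$. By \eqref{monotone}, $\Gamma(\sigma^{-1/2}-\delta_0,\delta_0)>0$. So $G_\sigma'$ is negative somewhere in $(0,1)$. It is positive near $0$ and at $1$, which gives a local maximum and a local minimum.

Finally, by \eqref{rest}, \eqref{monotone} and the sign of $\Gamma_\infty$, the zeros of $\Gamma$ with $\xi>0$ form one analytic curve $\xi=\xi(\delta)$, $\delta>\delta_d$. Since $\Gamma(\xi,\delta_d)<0$ for all finite $\xi$, we have $\xi(\delta)\to\infty$ as $\delta\downarrow\delta_d$. The analytic function $\delta+\xi(\delta)$ thus tends to infinity at both ends of $(\delta_d,\infty)$, and its critical values form a locally finite set. A critical point $c>0$ of $G_\sigma$ is degenerate exactly when $\partial_\xi\Gamma=\partial_\delta\Gamma$, that is, when $\xi'(\delta)=-1$. In that case $\sigma^{-1/2}$ is one of these critical values. \QEDA

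\begin{remark}
In the plane, $\delta_2$ is the root of $\delta\int_0^\infty e^{\delta r-3r^2/4}\dd r=2$, which is about $0.94$. Take $U=0$, and let first $\omega\to\infty$ and then $\sigma\to0$. By Theorems \ref{theo-main} and \ref{theo-G}(c), the spatial variance of the stable flock is asymptotically $\delta_2\sqrt\sigma/\omega^2$ across the direction of travel and $\sigma/(2\omega^2)$ along it. These are the formulas obtained formally in \cite[(24), (25)]{EEM}, with the same constant.
\end{remark}

\section{Flocks with strong repulsion}

We prove Theorem \ref{theo-morse} by holding the swarm in a trap that moves with velocity $ce_1$, and choosing $c$ so that the trap exerts no net force.

Fix $\sigma$, $\omega$ and $U$. For $c\in[\underline c,2]$ and a probability density $g$, let $\mathcal Q(c,g)$ be the stationary density of Lemma \ref{lem-linear}(c) with $m=ce_1$ and $k=K[g]$. It lies in a closed ball of $\X$ that does not depend on $(c,g)$. Let $\mathcal C$ be the set of probability densities in this ball that are invariant under the subgroup of $O(d)$ fixing $e_1$. It is convex and weakly compact, and $\mathcal Q(c,\cdot)$ maps it into itself.

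If $c_n\to c$ and $g_n\rightharpoonup g$ in $\mathcal C$, then $K[g_n]\to K[g]$ pointwise and boundedly. By uniqueness, $\mathcal Q(c_n,g_n)\rightharpoonup\mathcal Q(c,g)$. The Schauder--Tychonoff theorem gives a fixed point of
\[
(c,g)\mapsto\big(\operatorname{proj}_{[\underline c,2]}(c+F_1),\ \mathcal Q(c,g)\big),\qquad F_1=e_1\cdot F(ce_1,g).
\]
At this fixed point, testing the stationary equation with $q$ and $u$ gives $\int ug=0$ and $\omega\int qg=F=F_1e_1$. We show that $F_1<0$ if $c=2$, and that $F_1>0$ if $c=\underline c$. Then $c$ is interior and $F=0$, so $(ce_1,g)$ is the required flock.

Write $K[g]=-\omega\nabla V(q)$, where $V(0)=0$ and $|\nabla V|\le\eta\le1$. Testing with $|z|^2/2+V$ gives the energy balance
\begin{equation}\label{balance}
\int u\cdot b(ce_1+u)\,g=-d\sigma .
\end{equation}
With $v=ce_1+u$, it follows that $cF_1=\int(|v|^2-|v|^4)g+d\sigma$. If $c=2$, then $\int|v|^2g\ge4$, and so $cF_1\le-12+d\sigma<0$.

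For the other endpoint we need moment bounds that are uniform in the parameters. Since $\omega\T V+K\cdot\nabla_uH=-\nabla V\cdot\nabla_u\chi$ is bounded, \eqref{key} with $k=0$ shows that the generator maps $e^{(H+V)/2}$ to a function at most $(C-\kappa\Theta)e^{(H+V)/2}$. The constants are uniform for $\sigma\le1$. Stationarity then gives $\int e^{(H+V)/2}g\le C$.

Suppose that $c=\underline c$ and $F_1\le0$ along a sequence of parameters with $\eta\to0$. A subsequence of the densities converges, with all moments, to a probability measure $\mu$. Dividing the stationary equation by $\omega$ shows that $\T\mu=0$. Thus $\mu$ is invariant under $R_\theta$, and in particular even. Put $E=\int|u|^2\dd\mu$. In the limit, \eqref{balance} and the definition of $F_1$ become
\[
(1-c^2)E=\int(|u|^4+2c^2u_1^2)\,\dd\mu,\qquad\frac{F_1}c=1-c^2-E-2\int u_1^2\,\dd\mu .
\]
If $E=0$, then $F_1>0$, which is a contradiction. If $E>0$, the first identity gives $E\le1-c^2<c^2$, and the two together give
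\[
\frac{EF_1}c=\Var_\mu(|u|^2)+2(c^2-E)\int u_1^2\,\dd\mu .
\]
Since $F_1\le0$, we have $u_1=0$ and $|u|^2=E$ on the support of $\mu$. For $d\le2$ this leaves at most two values of $u$, both nonzero. But the support is invariant under $R_\theta$, which moves $u$ continuously to $-u$. This contradiction completes the proof. \QEDA

\section{Conclusions}

For strong quadratic attraction, the noisy kinetic swarming equation inherits its long-time behaviour from a first-order gradient system. Every solution in $\Y_+$ converges to a flock or to the rest state, and the function $G_\sigma$ gives the limiting speeds and their stability. In dimensions one and two this proves the bistability and the discontinuous breakdown reported in \cite{MZ,EEM}, with a threshold that tends to $\sigma_d$ as $\omega\to\infty$. Stable flocks also exist in dimension three. They are absent from dimension four on, where the exponent in \eqref{wishart} becomes nonnegative.

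The results have limits. The lower bound on $\omega$ comes from compactness, so it is not explicit, and in Theorem \ref{theo-main} it depends on the range of $\sigma$. For $d=3$ we have not shown that flocks exist at every noise between $\sigma_3'$ and $\sigma_3$. Moderate attraction, and the stability of the flocks of Theorem \ref{theo-morse} when $U$ is large, remain open.

\end{document}
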